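\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{{\mathbb Z}}
\newcommand\Fr{{\mathbb Q}\cup\{\tfrac10\}}
\newcommand\e{\varepsilon}

\begin{document}

\title[Shortest words in the trefoil quandle]{Shortest Words in the Trefoil Quandle and the Dehn Quandle of the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Niebrzydowski and Przytycki which identifies the fundamental quandle of the trefoil with the Dehn quandle of the torus, that is, with the quandle of primitive vectors of $\Z\oplus\Z$ up to sign. One identity determines the form of a shortest word in the two generators, and Euclid's subtraction algorithm matches these words with fractions. No facts about the knot group, the braid group or the modular group are needed.
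\end{abstract}

\maketitle

\section{Definitions and preliminary facts}

\begin{definition}
A set $X$ with a binary operation $*$ is a {\it quandle} if, for every $y\in X$, the {\it operator} $*y\colon x\mapsto x*y$ is an automorphism of $(X,*)$ that fixes $y$.
\end{definition}

Quandles are due to D.~Joyce \cite{Joy} and S.~Matveev \cite{Mat}. They assigned to an oriented knot its {\it fundamental quandle}, which can be presented with one generator for each arc of a diagram and one relation $x*y=z$ for each crossing.

We write $*y^{-1}$ for the inverse of the operator $*y=*y^{1}$, and we read products from left to right. The symbols $\e$, $\e_i$ always stand for $\pm1$. A {\it word of length} $n\geq0$ in the letters $a$, $b$ is an expression
$$u_0*u_1^{\e_1}*\cdots*u_n^{\e_n},\qquad u_i\in\{a,b\}.$$
Since $*z^{\e}$ is an automorphism, we have
\begin{equation}\label{conj}
x*(y*z^{\e})^{\pm1}=x*z^{-\e}*y^{\pm1}*z^{\e}.
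\end{equation}
Repeated use of this formula removes brackets, so in a quandle generated by $a$ and $b$ every element is represented by a word.

\section{The Dehn quandle and the quandle of fractions}

The two quandles of this section come from the work of J.~Zablow \cite{Za} and D.~Yetter \cite{Ye}.

\begin{definition}
The {\it Dehn quandle} $Dehn(T^2)$ consists of the isotopy classes of unoriented, non-contractible simple closed curves on the oriented torus. The product $x*y$ is the image of $x$ under the positive Dehn twist about $y$.
\end{definition}

The contractible curve, which every twist fixes, is also left out (tacitly) in the theorem of \cite{N-P}.

On $\Z\oplus\Z$, take the symplectic form $\langle(p,q),(r,s)\rangle=ps-qr$ and put
\begin{equation}\label{transv}
x*y^{\e}=x-\e\langle x,y\rangle y.
\end{equation}
The maps $*y$ and $*y^{-1}$ are linear and mutually inverse, fix $y$, and preserve the form. Hence (\ref{transv}) defines a quandle. These maps also preserve primitive vectors (coprime pairs), and they are the same for $y$ and $-y$. This justifies the next definition.

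\begin{definition}
The {\it quandle of fractions} $\Fr$ is the set of primitive vectors up to sign, with the operation (\ref{transv}). The class $\pm(p,q)$ is written $\frac pq$.
\end{definition}

We need two special cases of (\ref{transv}):
\begin{equation}\label{steps}
\frac{\e p}{q}*\Big(\frac10\Big)^{\e}=\frac{\e(p+q)}{q},
\qquad
\frac{\e p}{q}*\Big(\frac01\Big)^{-\e}=\frac{\e p}{p+q}.
\end{equation}

\section{Proof of the main theorem}

The standard diagram of the trefoil gives generators $a$, $b$, $c$ and relations $a*c=b$, $b*a=c$, $c*b=a$. Eliminating $c$ with the help of (\ref{conj}), we get
$$Q(3_1)=\{a,b\ |\ a*b*a=b,\ b*a*b=a\}.$$
These two relations are the cases $\e=1$ and $\e=-1$ of
\begin{equation}\label{rel}
a*b^{\e}=b*a^{-\e}.
\end{equation}
Equivalently, $u*v^{\e}*u^{\e}=v$ whenever $\{u,v\}=\{a,b\}$.

The proof rests on one identity. For a word $w$, let $w'$ be the word obtained by exchanging the letters $a$ and $b$ throughout. Then, in $Q(3_1)$,
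\begin{equation}\label{key}
w*u^{\e}*v^{\e}=w'*u^{-\e}\qquad\text{for }\{u,v\}=\{a,b\}.
\end{equation}
Indeed, the automorphism $x\mapsto x*u^{\e}*v^{\e}*u^{\e}$ sends $u$ to $u*v^{\e}*u^{\e}=v$, and it sends $v$ to $(v*u^{\e}*v^{\e})*u^{\e}=u*u^{\e}=u$. It therefore sends $w$ to $w'$, which is (\ref{key}). Observe that the right side of (\ref{key}) is shorter than the left side.

\begin{theorem}[Niebrzydowski and Przytycki \cite{N-P}]\label{dehn}
The quandles $Q(3_1)$ and $Dehn(T^2)$ are isomorphic.
\end{theorem}

\begin{proof}
As in \cite{N-P}, we translate curves into fractions by two standard facts (see \cite[Chapters 1 and 6]{F-M}). First, taking the homology class is a bijection from $Dehn(T^2)$ to the set of primitive elements of $H_1(T^2)=\Z\oplus\Z$ up to sign. Second, if the basis of $H_1(T^2)$ is suitably ordered, the positive twist about a curve of class $\pm y$ acts on homology by $x\mapsto x-\langle x,y\rangle y$. So $Dehn(T^2)$ is the quandle of fractions, and it remains to prove Theorem \ref{main}.
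\end{proof}

\begin{theorem}[\cite{N-P}]\label{main}
There is a quandle isomorphism $\phi\colon Q(3_1)\to\Fr$ with $\phi(a)=\frac01$ and $\phi(b)=\frac10$.
\end{theorem}

\begin{proof}
By (\ref{steps}), this assignment gives both sides of (\ref{rel}) the value $\frac{\e}{1}$, so it extends to a homomorphism $\phi$.

Call a word {\it normal} if it is $a$, or $b$, or if for some sign $\e$ it consists of $a*b^{\e}$ followed by any sequence, possibly empty, of the operators $*b^{\e}$ and $*a^{-\e}$.

\begin{lemma}\label{short}
Every element of $Q(3_1)$ is represented by a normal word.
\end{lemma}

\begin{proof}
Take a shortest word for the element; we may assume that its length is positive. Two adjacent operators with the same letter have equal exponents, or they would cancel. Two adjacent operators with different letters have opposite exponents, or (\ref{key}) would shorten the initial part of the word that ends with them. Thus, for one sign $\e$, every operator is $*b^{\e}$ or $*a^{-\e}$. The word does not begin with $u*u^{\pm1}=u$, so it begins with $a*b^{\e}$ or with $b*a^{-\e}$. By (\ref{rel}), we may replace the second beginning with the first.
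\end{proof}

\begin{lemma}\label{euclid}
Every fraction is the value of $\phi$ on exactly one normal word.
\end{lemma}

\begin{proof}
The words $a$ and $b$ give $\frac01$ and $\frac10$. Every other fraction is uniquely $\frac{\e p}{q}$ with $p$, $q$ positive and coprime. By (\ref{steps}), a normal word that begins with $a*b^{\e}$ has the value $\frac{\e p}{q}$, where $(p,q)$ is obtained from $(1,1)$ by performing the step
$$(p,q)\mapsto(p+q,q)\qquad\text{or}\qquad(p,q)\mapsto(p,p+q)$$
for each subsequent operator $*b^{\e}$ or $*a^{-\e}$, respectively. The steps keep a pair positive and coprime. So we must show that each such pair is reached by exactly one sequence of steps.

A step of the first kind results in $p>q$, and a step of the second kind in $p<q$. Hence only the empty sequence gives $(1,1)$. For any other pair we have $p\neq q$, and the last step is forced. It starts from $(p-q,q)$ if $p>q$, and from $(p,q-p)$ if $p<q$. This pair is again positive and coprime, and induction on $p+q$ applies.
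\end{proof}

By Lemma \ref{euclid}, $\phi$ is onto. If $\phi(x)=\phi(y)$, represent $x$ and $y$ by normal words, using Lemma \ref{short}. By Lemma \ref{euclid} these words coincide, so $x=y$. This proves Theorem \ref{main}.
\end{proof}

The normal word found in Lemma \ref{short} is a shortest word, and by Lemma \ref{euclid} it is the only normal word for its element. Counting normal words, we obtain the following.

\begin{corollary}
Every normal word has the least possible length among the words for its element. For $n\geq1$, this least length equals $n$ for exactly $2^n$ elements of $Q(3_1)$.
\end{corollary}

\begin{remark}
The map $\phi$, and the plan of matching a normal form with fractions, are taken from \cite{N-P}. There the normal form follows the regular continued fraction. It is established by appending one operator at a time and restoring the form, using six operator relations and three separate rewriting computations. Here the normal form treats positive and negative fractions alike. As a result a shortest word is already normal, up to (\ref{rel}), and the identity (\ref{key}) replaces all of the rewriting.

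A second proof was given by N.~K.~Dhanwani, H.~Raundal and M.~Singh \cite[Theorem 5.5]{DRS-1}, along a route also mentioned in \cite{N-P}. It is brief, but it depends on the primeness of the trefoil, on Ryder's theorem that the quandle of a prime knot embeds in the knot group \cite{Ry}, and on the relation between the braid group $B_3$ and the mapping class group of the torus. The general methods of \cite{DRS-2} for presenting Dehn quandles require either Garside theory or a presentation of the group together with its centralizers of generators. The proof of Theorem \ref{main} above quotes no outside result. In particular, it assumes neither a presentation nor a generating set of $PSL(2,\Z)$.
\end{remark}

\begin{remark}
Both lemmas have classical models. Lemma \ref{euclid} is Euclid's algorithm in the form of the Calkin--Wilf tree \cite{C-W}. The identity (\ref{key}) is a quandle analogue of the transfer move by which L.~Kauffman and S.~Lambropoulou make a rational tangle alternating \cite[Section 2]{K-L}. In $B_3$ it corresponds to writing $\sigma_1\sigma_2=\Delta\sigma_1^{-1}$ and moving Garside's half twist $\Delta=\sigma_1\sigma_2\sigma_1$ \cite{Gar} to the front of the word; compare M.~Berger's algorithm for minimizing the crossings of a 3-braid \cite{Ber}. The observation used here is that, by the two trefoil relations, the half twist acts on $Q(3_1)$ simply by exchanging the letters, so it costs no length at all.
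\end{remark}

\end{document}
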